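# Satisfiability for the Epistemic μ-calculus with Perfect Recall Is Undecidable for a Single Agent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that satisfiability for the μ-calculus of knowledge with synchronous and perfect recall semantics is undecidable for a single agent, even one who observes nothing. The one-agent calculus therefore has no recursive axiomatization and no effective translation into automata with decidable emptiness, although its model-checking problem is decidable. It nevertheless has finite models: when the observations of the agents are nested, every formula with a finitely branching model has a finite one. This fails for any two agents with incomparable observations. We also locate the cause of undecidability in the least fixpoints that recur through a knowledge operator. Restricting these gives one-agent fragments decidable in doubly exponential time. Over finite systems, the νμ level of the alternation hierarchy is decidable and the μν level is not.

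## 1 Introduction

The μ-calculus of knowledge [19] extends the modal μ-calculus with an operator $K_a$ for each agent $a$ and with its dual $P_a$. In the synchronous and perfect recall semantics, formulas are evaluated on the tree of runs of a system, and $K_a$ ranges over the runs that give $a$ the same sequence of observations. One would like this calculus to do for knowledge and time what the plain μ-calculus does for time alone. The plain calculus has decidable model checking, finite models [10], a satisfiability procedure based on tree automata [20], and a complete axiomatization [21].

Bozianu, Dima and Enea [1] recovered the first property. They proved that model checking is decidable when no fixpoint mixes agents with incomparable observations, which covers the whole calculus for one agent. They expected that automata for their fragment would have an undecidable emptiness problem. Their reason was Dima's theorem [3] that satisfiability is undecidable for multi-agent temporal logics of knowledge when observations are given by sets of atomic propositions.

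That obstacle is unrelated to fixpoints. It disappears if the indistinguishability relations may be chosen freely. In that setting, the logics of Halpern and Vardi [9] for synchronous systems with perfect recall are undecidable only in the presence of common knowledge. With one agent they are decidable in doubly exponential time, and complete axiomatizations are known [8]. For the μ-calculus of knowledge itself, Dima, Maubert and Pinchinat [4] proved an equivalence with the jumping automata of [12], and decided satisfiability for agents with bounded memory. To our knowledge, satisfiability for one agent with perfect recall had not been settled.

This paper determines what becomes of the other three properties of the plain calculus.

1. **Satisfiability is undecidable for one agent** (Theorem 1). It suffices to add two instances of the scheme $\mu Y.\,AG(e\to K\,AX(e\to Y))$ to CTL with knowledge. The result holds over finite systems, over arbitrary systems, and with freely chosen indistinguishability relations. It excludes both a recursive axiomatization and a decision procedure by automata.

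2. **The calculus has finite models exactly when observations are nested** (Theorem 2). The finite model theorem of [1] compares two semantics on a given finite system. Ours turns a finitely branching model into a finite one. The size of that model has no computable bound.

3. **Undecidability comes from least fixpoints that recur through knowledge** (Theorem 3). For one agent we obtain the following classification, whose syntactic conditions are made precise in Section 6.

| Least fixpoints recurring through $K$ or $P$ | Finite or finitely branching systems | Arbitrary systems |
|---|---|---|
| none | in 2EXPTIME | in 2EXPTIME |
| allowed, with no greatest fixpoint in the recursion | in 2EXPTIME | undecidable |
| unrestricted | $\Sigma^0_1$-complete | undecidable |

One agent cannot describe a grid directly, because no formula can count runs or tell two copies of a run apart. Our reduction uses two least fixpoints to give each run a pair of ordinals. It then finds the cells of a tape among the maximal ideals of a set of such pairs. The simulation may make errors, but a well-quasi-order argument shows that the relevant errors eventually stop. That last principle is familiar from lossy machines [13], which were used for two-agent synthesis in [15].

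The finite model theorem extends Kozen's well-quasi-order proof [10] from nodes to nested information sets. The decision procedures use the breakpoints of [16] and a game on information sets in the spirit of [14].

Sections 2 and 3 fix the tools and the logic. Section 4 proves undecidability, Section 5 the finite model theorem, and Section 6 the decidability results. Section 7 contains some comments.

## 2 Preliminaries

Fix a finite set $\Pi$ of atomic propositions and, for each of finitely many agents $a$, the set $\Pi_a\subseteq\Pi$ that $a$ observes. Propositions outside every $\Pi_a$ are *hidden*. In the syntax of [1], they can be given to an agent that the formula never mentions.

A **system** is a tuple $M=(Q,\delta,q_0,\pi)$ with $\delta\subseteq Q\times Q$ and $\pi:Q\to2^\Pi$, in which every state has a successor. It is *finite* if $Q$ is finite, and *finitely branching* if every state has finitely many successors.

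The nodes of the tree $t_M$ are the finite runs from $q_0$. A node $x$ carries the valuation $\pi(x)$ of its last state, and its *$a$-observation* is $\pi(x)\cap\Pi_a$. We write $x\sim_a y$ if the runs $x$ and $y$ have the same sequence of $a$-observations. This relation is synchronous and has perfect recall:

> **(PR)** If $x\sim_a y$, then $x$ and $y$ have the same depth, and their parents, if any, are $\sim_a$-related.

Thus the $\sim_a$-classes form a tree. If $M$ is finitely branching, every class is finite.

**Parity games.** Each position $v$ belongs to Eve or Adam and has a priority $\Omega(v)\le d$. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

Consider tuples of ordinals indexed by the odd numbers up to $d$, ordered lexicographically with the largest index first. Write $\theta\rhd_i\theta'$ if $\theta\ge\theta'$ on the components of index at least $i$, strictly when $i$ is odd. Then
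$$\theta_1\ge\theta_2\rhd_i\theta_3\ge\theta_4\quad\text{implies}\quad\theta_1\rhd_i\theta_4.\tag{1}$$

Given a partial map $s$ from positions to tuples, a move from $v$ to $v'$ *respects* $s$ if both values are defined and $s(v)\rhd_{\Omega(v)}s(v')$. The map is a **signature** if, at each position of its domain, some move (for Eve's positions) or every move (for Adam's positions) respects it.

**Fact A** [5,20,22]. *There is a signature defined on exactly the positions from which Eve wins. An infinite play whose moves respect a map $s$ is won by Eve. In particular, Eve wins from every position in the domain of a signature.*

**Quasi-orders.** An *ideal* is a nonempty, directed, downward closed set. We write $\downarrow X$ for the downward closure of $X$.

**Fact B** [6]. *In a well-quasi-order, every descending sequence of downward closed sets stabilizes. Each downward closed set is the union of its finitely many maximal ideals. An ideal contained in a finite union of downward closed sets is contained in one of them. Pairs of ordinals below a fixed bound are well-quasi-ordered componentwise, and their ideals are the nonempty rectangles $[0,\alpha)\times[0,\beta)$.*

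We need only the following properties of better-quasi-orders (bqos).

**Fact C** [11,17]. *Every bqo is a well-quasi-order. Well-orders and finite sets are bqos. Bqos are closed under finite products, pullback along a map, and enlarging the quasi-order. If $X$ is a bqo, so are the finite sequences over $X$ under subsequence embedding, and the subsets of $X$ ordered by $A\le B$ iff $\forall b\in B\ \exists a\in A:\ a\le b$.*

## 3 The μ-calculus of Knowledge

**Syntax.** Formulas are generated by
$$\varphi::=p\mid\neg p\mid Z\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid AX\varphi\mid EX\varphi\mid K_a\varphi\mid P_a\varphi\mid\mu Z.\varphi\mid\nu Z.\varphi .$$
Closed formulas can be negated by duality, so they may stand on the left of an implication. We put $AG\psi=\nu Z.(\psi\wedge AXZ)$ and $AF\psi=\mu Z.(\psi\vee AXZ)$. CTLK denotes CTL with the operators $K_a$ and $P_a$. With one agent we drop the subscript.

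**Semantics.** Formulas are evaluated on $t_M$. The operators $AX$ and $EX$ quantify universally and existentially over the children of a node. The operators $K_a$ and $P_a$ do the same over its $\sim_a$-class. Fixpoints have their usual meaning. The system $M$ is a *model* of a closed formula $\varphi$ if the root satisfies $\varphi$. An instance of the **satisfiability problem** consists of $\varphi$, $\Pi$ and the sets $\Pi_a$.

We use the standard evaluation game. Let $G_\varphi$ be the graph of subformula occurrences of $\varphi$, with edges to immediate subformulas and from each variable to its binder. Positions are pairs $(x,\psi)$ of a node and an occurrence. A move follows an edge of $G_\varphi$. It goes to a child of $x$ at a next-time operator, goes to an indistinguishable node at an epistemic operator, and otherwise stays at $x$.

Eve owns the positions for $\vee$, $EX$, $P_a$ and false literals. Adam owns the others. Binders have positive priorities, odd for $\mu$, even for $\nu$, and larger for outer binders. All other occurrences have priority $0$. Then $x$ satisfies $\varphi$ iff Eve wins from $(x,\varphi)$.

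**Regular properties of branches.** Let $\mathcal A$ be a Büchi automaton reading valuations, with one initial state. Take a fresh hidden proposition for each of its states. Let $\chi_{\mathcal A}$ be the CTL formula saying that:

- every node carries exactly one state, and the root carries the initial one;
- the states of a parent and a child form a transition reading the child's valuation;
- $AG\,AF(\text{accepting state})$ holds.

In a model of $\chi_{\mathcal A}$, every branch, with the root omitted, spells a word accepted by $\mathcal A$.

## 4 Undecidability of the Satisfiability Problem for One Agent

For a propositional formula $e$, put
$$W(e)=\mu Y.\,AG\big(e\to K\,AX(e\to Y)\big),$$
$$W'(e)=\mu Y.\,\Big(AG\neg e\ \vee\ \big(AX\,Y\wedge(e\to K\,AX(e\to Y))\big)\Big).$$
The formula $W'(e)$ is alternation-free. It implies $W(e)$, because the set defined by $W(e)$ is a prefixed point of the operator defining $W'(e)$.

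**Theorem 1.** *Let there be one agent, with $\Pi_a=\emptyset$. From a finite set $\mathcal T$ of Wang tiles one can compute a CTLK formula $\psi$ and propositional formulas $e_1,e_2$ such that, for*
$$\varphi_{\mathcal T}=\psi\wedge W(e_1)\wedge W(e_2),\qquad \varphi'_{\mathcal T}=\psi\wedge W'(e_1)\wedge W'(e_2),$$
*the following are equivalent:*

1. *$\mathcal T$ tiles a torus;*
2. *$\varphi_{\mathcal T}$ has a finite model;*
3. *$\varphi_{\mathcal T}$ has a model;*
4. *$\varphi'_{\mathcal T}$ has a model.*

*The equivalence persists if models may carry any equivalence relation satisfying (PR) in place of $\sim_a$.*

Whether a tile set tiles a torus is a $\Sigma^0_1$-complete problem [7,2]. Validity is therefore $\Pi^0_1$-hard, which gives the following.

**Corollary 1.** *Over finite, finitely branching or arbitrary systems, the valid one-agent formulas are not recursively enumerable, and so have no sound and complete recursive axiomatization. No computable translation into a class of automata with decidable emptiness takes exactly the satisfiable formulas to nonempty automata.*

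In the intended model, each run is one cell of a tape. Time is divided into windows, and each run signals once per window. The windows list the cells alternately from left to right and from right to left. The formula $W(e_1)$ yields an ordinal that decreases along the tape, and $W(e_2)$ yields one that increases. The cells thus form an antichain. An arbitrary model may have many spurious runs, but we shall see that it eventually contains such an antichain, and that the head works only on that antichain.

### 4.1 The formulas

Let $\Sigma$ consist of the pairs of a tile colour and a *shade* in $\{0,1\}$. For $N\ge1$, write
$$\sigma_1\cdots\sigma_N\leadsto\sigma'_1\cdots\sigma'_N$$
if there are tiles $\tau_1,\dots,\tau_N$ that match horizontally, with $\tau_N$ also matching $\tau_1$, such that
$$\sigma_i=(\text{south colour of }\tau_i,\ i\bmod2),\qquad \sigma'_i=(\text{north colour of }\tau_i,\ i\bmod 2).$$
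We call such a pair of words a *row*. All words in a chain $w_0\leadsto w_1\leadsto\cdots$ have the same length. Hence an infinite chain exists iff a periodic one exists iff $\mathcal T$ tiles a torus.

Let $\bar\Sigma$ be a disjoint copy of $\Sigma$. A bar will record that a cell has been rewritten in the current row. A *letter* $[u/u']_c$ has a *type* $c\in\{1,2\}$, an *input* $u$ and an *output* $u'$, both in $\Sigma\cup\bar\Sigma$. Put
$$A_c=\{[\sigma/\sigma]_c:\sigma\in\Sigma\},\quad B_c=\{[\bar\sigma/\bar\sigma]_c:\sigma\in\Sigma\},\quad E=\{[\bar\sigma/\sigma]_2:\sigma\in\Sigma\},$$
$$U(\sigma,\sigma')=B_1^*\,[\sigma/\bar\sigma']_1\,A_1^*,\qquad V=A_2^+B_2^+ .$$
A *sweep* for the row above is a word in
$$U(\sigma_1,\sigma_1')\,V\,U(\sigma_2,\sigma_2')\,V\cdots V\,U(\sigma_N,\sigma_N')\,E^+ .$$
The sweeps form a regular language, since an automaton can guess the tiles.

A *schedule* is an infinite concatenation of sweeps. We call its places *instants* and write $\mathrm{in}(n)$ and $\mathrm{out}(n)$ for the input and output at instant $n$. Its maximal blocks of letters of one type are its *windows*, numbered $1,2,\dots$. The instant of a type-1 window that carries $[\sigma/\bar\sigma']_1$ is its *head*. Windows may have any lengths, and successive rows need not be related. We use two features of these words:

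- In a type-1 window, the head is the first instant with unbarred input.
- In a type-2 window, the instants with unbarred output form an initial segment.

Take a proposition $\ell$ for each letter, and one more proposition $v$, read "visit". Let $L$ consist of the infinite words of valuations $\{\ell\}$ or $\{\ell,v\}$ whose letters form a schedule and which satisfy:

> If $v$ holds at an instant $n$ of window $g+1$, with $g\ge1$, then $v$ holds at some instant $m$ of window $g$ with $\mathrm{out}(m)=\mathrm{in}(n)$.

This language is effectively ω-regular. Let $\mathcal A$ recognize it, and define
$$\psi=\chi_{\mathcal A}\wedge AX\,AG\Big(Pv\wedge\bigwedge_\ell(\ell\to K\ell)\Big),\qquad e_c=v\wedge\bigvee_{\ell\text{ of type }c}\ell .$$

### 4.2 From tilings to models

**Lemma 1.** *If $\mathcal T$ tiles a torus, then $\varphi_{\mathcal T}$ has a finite model and $\varphi'_{\mathcal T}$ has a model.*

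*Proof.* Take a periodic chain of words of length $N$. Rewrite each word into the next, one cell at a time from left to right, and record this in a schedule whose windows all have $N$ instants. Type-1 windows list the cells in the order $1,\dots,N$, and type-2 windows in the order $N,\dots,1$. The letter of a cell gives its content before and after the window.

Let $z_j$ be this schedule with $v$ added exactly at the instants of cell $j$. It is a periodic word of $L$, so $\mathcal A$ has an ultimately periodic accepting run on it. Let $M$ consist of an initial state followed by $N$ disjoint lassos, spelling the words $z_j$ together with these runs. The initial state carries only the initial state of $\mathcal A$. Nodes of equal depth are indistinguishable, so $\psi$ holds.

If branch $j$ satisfies $e_1$ at some instant, only branch $j+1$ can satisfy $e_1$ at the next instant. By induction on $j=N,\dots,1$, all non-root nodes of branch $j$ satisfy $W(e_1)$. Hence so does the root. The argument for $W(e_2)$ uses the opposite order.

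For $\varphi'_{\mathcal T}$, replace branch $j$ by infinitely many branches $z_{j,m}$, $m\ge1$, obtained from $z_j$ by erasing $v$ after window $m$. These words are still in $L$, and $\psi$ still holds. Each branch eventually satisfies $AG\neg e_c$. So $W'(e_c)$ follows by the same induction on $j$, with an inner induction backwards along each branch. ∎

### 4.3 From models to tilings

Fix a model of $\varphi_{\mathcal T}$. We use no property of the equivalence $\sim$ other than (PR).

Choose a branch, and let $X_n$ be the class of its node at depth $n$. By $\psi$, all nodes of $X_n$ carry the same letter for $n\ge1$, and these letters form a schedule. Call the nodes of $X_n$ that satisfy $v$ the *visitors* of $n$. Every instant has a visitor. By (PR), the ancestors of a node of $X_n$ lie in $X_0,\dots,X_{n-1}$. The definition of $L$ therefore gives:

> **(V)** Every visitor of an instant $n$ in window $g+1$ descends from a visitor of an instant $m$ in window $g$ with $\mathrm{out}(m)=\mathrm{in}(n)$.

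Let $Y_c^\alpha$ be the ordinal approximants of $W(e_c)$. Since the body of $W$ begins with $AG$, they are closed under descendants. So every node belongs to one of them. Let $r_c(x)$ be the least $\alpha$ with $x\in Y_c^{\alpha+1}$, and put $r(x)=(r_1(x),r_2(x))$. Then:

> **(R1)** If $y$ descends from $x$, then $r(y)\le r(x)$ componentwise.
>
> **(R2)** If $m<n$ lie in one window of type $c$, $x$ visits $m$ and $y$ visits $n$, then $r_c(y)<r_c(x)$.

For (R2) with $n=m+1$, the parent of $y$ is indistinguishable from $x$, and both $x$ and $y$ satisfy $e_c$. Hence $y\in Y_c^{r_c(x)}$. The general case follows because every intermediate instant has a visitor.

Define
$$D(n)={\downarrow}\{r(x):x\text{ visits }n\},\qquad D_g=\bigcup_{n\text{ in window }g}D(n).$$
By (V) and (R1), $D_{g+1}\subseteq D_g$. By Fact B, there are $g_0$ and a nonempty set $D$ with $D_g=D$ for all $g\ge g_0$. Write the maximal ideals of $D$ as
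$$I_j=[0,\alpha_j^1)\times[0,\alpha_j^2),\qquad j=1,\dots,k.$$
They are pairwise incomparable, so we may number them with $\alpha_1^1>\dots>\alpha_k^1$. We call the indices $j$ the **cells**.

**Lemma 2.** *Let $g\ge g_0$. For each cell $j$, there is exactly one instant $h_g(j)$ of window $g$ with $I_j\subseteq D(h_g(j))$. Moreover:*

1. *If window $g$ has type 1 and $h_g(j)<h_g(l)$, then $j<l$.*
2. *If $x$ visits an instant $m$ of window $g$ and $r(x)\in I_j$, then $h_g(j)\le m$.*
3. *$\mathrm{out}(h_g(j))=\mathrm{in}(h_{g+1}(j))$.*

*Proof.* The instant exists by Fact B, since a window is finite.

Let the window have type $c$. Suppose $m<n$ lie in it, with $I_j\subseteq D(m)$ and $I_l\subseteq D(n)$. Let $\rho$ be the least value of $r_c$ on the visitors of $m$. By (R2), $\alpha_l^c\le\rho$. Replace the $c$-th side of $I_j$ by $[0,\rho]$. The new rectangle is still contained in $D(m)$, because every visitor of $m$ has $r_c\ge\rho$. If $\alpha_j^c\le\rho$, this rectangle strictly contains $I_j$, against maximality. Thus
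$$\alpha_j^c>\rho\ge\alpha_l^c .$$
This proves uniqueness and item 1.

In item 2, we have $r(x)\le r(y)$ for some visitor $y$ of $h_g(j)$. By (R2), $h_g(j)$ cannot be later than $m$.

For item 3, let $n=h_{g+1}(j)$. By (V) and (R1), $D(n)$ is covered by the sets $D(m)$ with $m$ in window $g$ and $\mathrm{out}(m)=\mathrm{in}(n)$. One of these sets contains $I_j$. By uniqueness, its instant is $h_g(j)$. ∎

We say that $h_g(j)$ *hosts* cell $j$ in window $g$. By item 3, each cell has a well-defined *content* between consecutive windows, which changes according to the letter at its host. An instant may host several cells or none. The next lemma, which is the reason for the type-2 windows, shows that the head always hosts one.

**Lemma 3.** *If $g\ge g_0$ and window $g+1$ has type 1, then its head hosts a cell.*

*Proof.* Let $n$ be the head and $y$ a visitor of $n$. By (V), $y$ descends from a visitor $x$ of an instant $m$ of window $g$ with unbarred output. Choose $j$ with $r(x)\in I_j$. By (R1), also $r(y)\in I_j$. Lemma 2(2) gives
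$$h_g(j)\le m,\qquad h_{g+1}(j)\le n .$$
Window $g$ has type 2, so the first inequality shows that the output at $h_g(j)$ is unbarred. By Lemma 2(3), the input at $h_{g+1}(j)$ is unbarred. The head is the first such instant in its window, so $h_{g+1}(j)=n$. ∎

*Proof of Theorem 1.* Lemma 1 gives (1)⇒(2) and (1)⇒(4). Each of (2) and (4) implies (3). We prove (3)⇒(1).

Consider a sweep beginning after window $g_0$, for a row $\sigma_1\cdots\sigma_N\leadsto\sigma'_1\cdots\sigma'_N$. Let $J_i$ be the set of cells hosted by its $i$-th head. By Lemma 3, each $J_i$ is nonempty.

The preceding window is in $E^+$, so all cells are unbarred when the sweep begins. At the $i$-th head, the cells of $J_i$ change from $\sigma_i$ to $\bar\sigma_i'$. No other change occurs before the last window of the sweep. That window is in $E^+$, so all cells are barred when it begins. Hence $J_1,\dots,J_N$ partition the cells.

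For $l>i$, the cells of $J_l$ are unbarred throughout the $i$-th type-1 window. They are therefore hosted after its head. By Lemma 2(1), they are greater than the cells of $J_i$. So $J_1,\dots,J_N$ are consecutive intervals. The cells of $J_i$ have shade $i\bmod2$, so these intervals are exactly the maximal intervals of constant shade.

No letter of a schedule changes a shade. Consequently $N$ and $J_1,\dots,J_N$ are the same for all sweeps beginning after window $g_0$. The cells of $J_i$ leave our sweep with content $\sigma'_i$, so the next row starts from the word $\sigma'_1\cdots\sigma'_N$. The successive rows form an infinite chain, and $\mathcal T$ tiles a torus. ∎

## 5 A Finite Model Theorem for Nested Observations

**Theorem 2.**

1. *If the sets $\Pi_a$ are linearly ordered by inclusion, every closed formula with a finitely branching model has a finite model.*
2. *If $\Pi_a$ and $\Pi_b$ are incomparable, some CTLK formula, using additional hidden propositions, has a finitely branching model but no finite model.*

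Finite branching is necessary in item 1. For an agent who observes nothing, $AF\,AG\,p\wedge AG\,P\neg p$ has a model in which the $n$-th branch satisfies $p$ from time $n$ on. By König's lemma it has no finitely branching model.

For item 1 we redirect transitions from a late information set to an earlier one. The redirection must respect a signature. It must also be onto at each level of the hierarchy of agents, since otherwise some agent would gain knowledge.

Let $\Pi_1\subseteq\dots\subseteq\Pi_k$, and let $t$ be the tree of a finitely branching model of $\varphi$. Let $\sim_{k+1}$ be equality, so that $\sim_1\supseteq\dots\supseteq\sim_{k+1}$. Write $[x]_j$ for the $\sim_j$-class of $x$.

Fix a signature $s$ for the evaluation game that is defined at the root and $\varphi$. Give it a new largest value $\infty$ wherever it is undefined. For nodes, put
$$x\sqsubseteq y\quad\text{iff}\quad\pi(x)=\pi(y)\text{ and }s(x,\psi)\le s(y,\psi)\text{ for all occurrences }\psi .$$
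Let $\sqsubseteq_{k+1}$ be this order on singletons. For $j\le k$ and $\sim_j$-classes $C,D$, put $C\sqsubseteq_jD$ if there is a surjection $\gamma$ from the $\sim_{j+1}$-classes inside $D$ onto those inside $C$ with $\gamma(D')\sqsubseteq_{j+1}D'$ for every $D'$.

**Lemma 4.** *Each $\sqsubseteq_j$ is a bqo. If $C\sqsubseteq_jD$, there is a map $f:D\to C$ with $f(y)\sqsubseteq y$ and $f([y]_i)=[f(y)]_i$ for all $y\in D$ and $i\ge j$.*

*Proof.* We use downward induction on $j$. The order $\sqsubseteq_{k+1}$ is a pullback of a finite product of bqos.

For $j\le k$, the relation $\sqsubseteq_j$ is a quasi-order because surjections compose. List the finitely many subclasses of each class in a fixed order. Suppose that the list of $C$ embeds in that of $D$, and that every subclass of $D$ lies above some subclass of $C$. Invert the embedding on its image, and send each remaining subclass of $D$ to a subclass of $C$ below it. This gives a surjection as required. Thus $\sqsubseteq_j$ contains a relation that is a bqo by Fact C, and is itself a bqo.

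To obtain $f$, take the union of the maps $D'\to\gamma(D')$ given by induction. The case $i=j$ follows from the surjectivity of $\gamma$. ∎

*Proof of Theorem 2(1).* Call a $\sim_1$-class $D$ *covered* if $C\sqsubseteq_1D$ for some strict ancestor $C$ of $D$. Keep a class if neither it nor any of its ancestors is covered. By Lemma 4, every infinite branch in the tree of classes contains a covered class. This tree is finitely branching, so only finitely many classes, and hence finitely many nodes, are kept.

For each covered child $D$ of a kept class, choose a strict ancestor $C\sqsubseteq_1D$ and a map $f_D:D\to C$ as in Lemma 4. The class $C$ is kept. For a child $y$ of a kept node, put $h(y)=y$ if $y$ is kept, and $h(y)=f_{[y]_1}(y)$ otherwise. In both cases,
$$h(y)\sqsubseteq y,\qquad h([y]_j)=[h(y)]_j\quad(1\le j\le k).\tag{2}$$

Let $M'$ have the kept nodes as states, with their valuations, and the root as initial state. Its transitions lead from $x$ to $h(y)$ for every child $y$ of $x$. We claim that for every finite run $\rho$ of $M'$ and every $j\le k$,
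$$\{\mathrm{last}(\rho'):\rho'\sim_j\rho\}=[\mathrm{last}(\rho)]_j ,\tag{3}$$
where the class on the right is taken in $t$.

This is clear for the initial run. Suppose it holds for $\rho$, let $x=\mathrm{last}(\rho)$, and consider $\rho\,h(y)$ for a child $y$ of $x$. Since $h$ preserves valuations, the runs indistinguishable from it are the runs $\rho'\,h(z)$ in which $\rho'\sim_j\rho$, and $z$ is a child of $\mathrm{last}(\rho')$ with the same $j$-observation as $y$. By induction, these nodes $z$ range over exactly $[y]_j$. By (2), their images form $[h(y)]_j$. This proves (3).

On the evaluation game of $M'$, define $s'(\rho,\psi)=s(\mathrm{last}(\rho),\psi)$ whenever this is not $\infty$. Moves that stay at a node satisfy the same inequalities as before. So do epistemic moves, by (3). A next-time move to $y$ is replaced by a move to $h(y)$, which preserves the inequality by (1) and (2). Hence $s'$ is a signature, and $M'$ is a model of $\varphi$. ∎

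*Proof of Theorem 2(2).* Take $p\in\Pi_a\setminus\Pi_b$, $q\in\Pi_b\setminus\Pi_a$ and hidden propositions $\alpha,\beta,\gamma$. For $i,m\ge1$, consider these words, whose first letters are read at time 1:
$$A(i,m)=\emptyset^{i-1}\,\{p,q\}^m\,\{\alpha\}\,\emptyset^\omega,$$
$$B(i,m)=\emptyset^{i-1}\,\{q\}\,\{p,q\}^{m-1}\,\{p,\beta\}\,\{p\}\,\{\gamma\}\,\emptyset^\omega .$$
Together with $\emptyset^\omega$, they form the language of a deterministic Büchi automaton $\mathcal B$. Our formula is
$$\chi_{\mathcal B}\wedge EX(p\wedge EX\alpha)\wedge AG\Big((\alpha\to P_b\beta)\wedge(\gamma\to P_a\alpha)\wedge\big((p\wedge EX\neg p)\to K_aAX\neg p\big)\Big).$$

Agent $b$ cannot distinguish $A(m,m)$ from $B(m,m)$: on both, $q$ holds during $[m,2m)$. Agent $a$ cannot distinguish $B(m,m)$ from $A(m+1,m+1)$: on both, $p$ holds during $[m+1,2m+2)$. On all these words, the start of the $p$-interval determines its end. So the prefix tree of $\emptyset^\omega$ and all the $A(m,m)$ and $B(m,m)$, labelled with the run of $\mathcal B$, is a finitely branching model.

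Conversely, every model has a branch $A(1,1)$. A branch $A(m,m)$ forces a branch $B(m,m)$, which forces a branch $A(m+1,m+1)$. In a finite model, take $m$ larger than the number of states. Along $A(m,m)$, a state repeats during $[m,2m)$. Repeating that loop gives a branch on which $p$ starts at time $m$ and still holds at time $2m$. At time $2m-1$, this contradicts the last implication of the formula. ∎

**Corollary 2.** *For nested observations, satisfiability over finite systems coincides with satisfiability over finitely branching systems, and is $\Sigma^0_1$-complete. Already for one agent, no computable function of the instance bounds the size of its smallest finite model.*

*Proof.* Model checking is decidable for nested observations [1]. We can therefore enumerate the finite systems and test each of them. Hardness is Theorem 1. A computable bound would turn the enumeration into a decision procedure. ∎

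## 6 Fragments of the One-Agent Calculus with a Decidable Satisfiability Problem

In this section there is one agent, with an arbitrary set $\Pi_a$.

The **region** of a binder $\beta$ is the set of occurrences lying on a closed walk of $G_\varphi$ that passes through $\beta$ and stays inside the subformula $\beta$. Two regions are either disjoint or nested. An infinite walk eventually stays in the region of the outermost binder that it visits infinitely often.

**Definition.** A region is **critical** if it is the region of a $\mu$-binder and contains an epistemic operator. A formula is **flat** if it has no critical region. It is **tame** if no critical region contains a $\nu$-binder.

Flat formulas include all formulas in which $K$ and $P$ apply only to closed subformulas, with any fixpoint alternation. They also include formulas such as $\nu Z.(p\vee AX\,PZ)$.

Tame formulas include the flat ones and the *νμ level*, in which no $\nu$-subformula has a free $\mu$-variable. Indeed, if the region of a $\mu$-binder contains a $\nu$-binder, an outermost such $\nu$-binder has a free $\mu$-variable. In particular, alternation-free formulas are tame.

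**Theorem 3.** *For one agent, the following problems are decidable in doubly exponential time:*

1. *whether a tame formula has a finitely branching model, or equivalently a finite model;*
2. *whether a flat formula has a model.*

Theorem 1 shows that both restrictions are needed. The formula $\varphi'_{\mathcal T}$ is tame, so item 2 does not extend to tame formulas. The formula $\varphi_{\mathcal T}$ lies on the dual *μν level*, so item 1 does not extend to that level.

We first replace the formula by constraints on labels, information sets and single branches. We then show that two representatives of each label suffice in each information set.

### 6.1 From formulas to constraints

An *annotation* gives each node $x$ a set $T(x)$ of occurrences and a chosen disjunct for each disjunction in $T(x)$. It also specifies the formulas $EX\psi$ and $P\psi$ for which $x$ is *offered as a witness*.

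Its *trace graph* has as vertices the positions $(x,\psi)$ with $\psi\in T(x)$. Its edges are all of Adam's moves from these vertices, and Eve's moves to chosen disjuncts and offered witnesses. The annotation is *consistent* if $\varphi\in T(\text{root})$, every such move ends in a vertex, and every vertex owned by Eve has an outgoing edge. A *trace* is an infinite path in this graph.

A tree satisfies $\varphi$ iff it has a consistent annotation whose traces are all won by Eve. Such an annotation clearly gives her a winning strategy. Conversely, take a signature $s$, and let the vertices be its domain. Choose disjuncts and $EX$-witnesses by moves that respect $s$. In each class, offer for $P\psi$ one node $y$ minimizing $s(y,\psi)$, if this value is defined anywhere in the class. By (1), every edge respects $s$.

Call an edge *critical* if the occurrences at its two ends lie in a common critical region. Let $\varphi$ be tame. A trace of critical edges stays in one maximal critical region, so it sees only $\mu$-binders and is lost by Eve. Conversely, a lost trace eventually stays in the region of a $\mu$-binder. Either that region is critical or it contains no epistemic operator. So all traces are won iff both of the following hold:

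> **(T1)** No trace without epistemic moves is lost.
>
> **(T2)** No trace consists of critical edges.

Condition (T1) concerns one branch at a time. Condition (T2) is vacuous for flat formulas. For tame formulas we express it by breakpoints.

**Lemma 5.** *On a finitely branching tree, (T2) holds iff no class contains a cycle of critical edges, and one can declare some classes* reset *and some vertices* marked *so that:*

1. *all vertices in a reset class are marked;*
2. *a critical edge from a marked vertex leads to a marked vertex, and does not enter a reset class from another class;*
3. *every branch meets infinitely many reset classes.*

*Proof.* Assume these conditions, and take a trace of critical edges. Classes are finite and contain no critical cycle, so the trace passes through an infinite chain of classes. By (PR) and König's lemma, some branch passes through all of them. Thus infinitely many are reset. From the first reset class on, the trace is marked. It then cannot enter the next reset class, a contradiction.

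Conversely, assume (T2). Then there is no critical cycle. Reset the root class. Reset a child $D$ of a class $C$ if no critical edge leads from a marked vertex of $C$ into $D$. Mark all vertices of reset classes. If $D$ is not reset, mark the vertices of $D$ that are reachable by critical edges from marked vertices of $C$. Items 1 and 2 hold.

If a branch had a last reset class, critical paths from that finite class would reach every later class on the branch. The trace graph is finitely branching, so König's lemma would give a trace of critical edges. ∎

Let $n$ be the size of the instance. Give each node a *label* consisting of its valuation and its annotation. For Theorem 3(1), add its reset bit and its marks.

A Büchi automaton with polynomially many states, reading the labels of a branch, can guess a violation of (T1) or, for Theorem 3(1), of Lemma 5(3). By determinization [18], the branches without violations are recognized by a deterministic parity automaton with $2^{n^{O(1)}}$ states and $n^{O(1)}$ priorities. Add its current state to the label. The resulting set $\Lambda$ of labels has size $2^{n^{O(1)}}$, and each label has a priority.

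All our requirements now have one of five forms.

- **(a)** The label of the root belongs to a given set.
- **(b)** The labels of a parent and a child belong to a given relation.
- **(c)** Each node has a child, and a child offered for each formula $EX\psi$ in its set $T(x)$.
- **(d)** The set of labels occurring in each class belongs to a given family.
- **(e)** The priorities along each branch satisfy the parity condition.

Form (d) covers the conditions on moves within a class and the uniformity of the reset bit. It also covers the absence of critical cycles. Indeed, an edge within a class either stays at one node or is epistemic, and its presence depends only on the labels concerned. A critical cycle therefore exists in the class iff one exists among chosen representatives, one for each label.

Call a labelled tree satisfying (a)–(e) a *solution*. The two problems of Theorem 3 ask, respectively, for a finitely branching solution and for an arbitrary solution.

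### 6.2 Narrow solutions

A **diagram** is a transition graph whose states are triples $(u,\lambda,\epsilon)$. Here $\lambda\in\Lambda$, $\epsilon\in\{+,-\}$, and $u$ is a sequence of observations ending with that of $\lambda$. The initial state has $|u|=1$, each transition extends $u$ by one observation, and every state is reachable. We further require that:

- (a) and (b) hold;
- (c) holds using only successors of sign $-$;
- for each $u$ that occurs, the labels occurring with $u$ form a set allowed by (d).

**Lemma 6.**

1. *A finitely branching solution exists iff there is a diagram in which every infinite path satisfies the parity condition.*
2. *A solution exists iff there is a diagram in which every infinite path that eventually has only the sign $-$ satisfies the parity condition.*

*Proof.* In the unfolding of a diagram, the class with observation sequence $u$ has exactly the labels that occur with $u$. This proves the implication from right to left in item 1.

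For the same implication in item 2, take for each $m$ the tree of runs that use only the sign $-$ after step $m$. Identify the roots of these trees. Conditions (a)–(c) hold. Condition (d) holds because each finite run of the diagram occurs in one of the trees. Every branch eventually has only the sign $-$, so (e) holds.

Conversely, take a solution and regard it as a game in which Adam makes all moves. By (e) and Fact A, there is a signature $s$ on its nodes that every edge respects. For each label $\lambda$ occurring in the class with observation sequence $u$, choose two nodes of that class with that label:

- a node $x^-(u,\lambda)$ of least signature;
- a node $x^+(u,\lambda)$, of greatest signature in item 1, where classes are finite, and arbitrary in item 2.

Take the states $(u,\lambda,\pm)$, with two kinds of transitions.

- For each child $y$ of $x^-(u,\lambda)$, with observation sequence $u'$ and label $\lambda'$, both $(u,\lambda,+)$ and $(u,\lambda,-)$ lead to $(u',\lambda',-)$.
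- If the parent of $x^+(u',\lambda')$ has observation sequence $u$ and label $\lambda$, then $(u,\lambda,+)$ leads to $(u',\lambda',+)$.

Start from the $+$ state of the root. By induction on $|u|$, all $+$ states are reachable. Discarding the unreachable $-$ states therefore leaves every set of labels unchanged, and gives a diagram.

Assign to $(u,\lambda,\epsilon)$ the value $s(x^\epsilon(u,\lambda))$. By minimality and (1), all transitions of the first kind respect these values. In item 1, maximality and (1) give the same for transitions of the second kind. Fact A now yields the required parity condition in each case. ∎

*Proof of Theorem 3.* A diagram is a strategy for the first player in the following game. A position is the set $S\subseteq\Lambda\times\{+,-\}$ of states over the current observation sequence. The first player chooses the initial state and then, in each round, the transitions leaving $S$. She must obey the requirements on diagrams, including (d) for each resulting successor set. Her opponent chooses an observation occurring among the targets. The targets with that observation form the next position.

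She wins a play if its layered transition graph satisfies the relevant path condition of Lemma 6. Every infinite path of a diagram lies along one play. So she has a winning strategy iff the required diagram exists.

There are doubly exponentially many positions and moves. A Büchi automaton with $2^{n^{O(1)}}$ states can guess a path violating the condition. Determinizing it gives a parity game with $2^{2^{n^{O(1)}}}$ positions and $2^{n^{O(1)}}$ priorities. Such a game is solvable in doubly exponential time. The equivalence with finite satisfiability in item 1 is Theorem 2. ∎

## 7 Conclusions and comments

For one agent with perfect recall, the μ-calculus of knowledge keeps two properties of the plain calculus: decidable model checking and, under finite branching, finite models. It loses decidable satisfiability and axiomatizability. The undecidable emptiness problem anticipated in [1] thus arises without several agents and without any dependence on how observations are specified. Branching time is not the cause either, since the models of Lemma 1 branch only at the root.

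Three questions are left open. Over infinitely branching systems we prove $\Sigma^0_1$-hardness but do not determine the exact degree of undecidability. Theorem 3 makes the valid flat and tame negations decidable over the respective systems, but we give no natural proof system for them. Finally, the conjecture of [1] that $\nu Z.(p\vee AX\,P_aZ)$ cannot be expressed by a game with path winning conditions concerns expressive power, and our results do not decide it.
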